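\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\cw}{\mathrm{cw}}
\newcommand{\KC}{$(k,r)$-\textsc{Center}}

\title{Single-Exponential Approximation Schemes for $(k,r)$-Center Parameterized by Treewidth and Clique-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\KC\ asks for at most $k$ vertices of a graph whose balls of radius $r$ cover the graph. Katsikarelis, Lampis and Paschos showed that it can be solved in time $O^*((3r+1)^{\cw})$, which is optimal under the SETH. They also showed that the dependence on $r$ disappears if radius $(1+\epsilon)r$ is accepted, with running times $O^*((\tw/\epsilon)^{O(\tw)})$ and $O^*((\cw/\epsilon)^{O(\cw)})$. We improve both approximation schemes:
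\begin{itemize}
\item For undirected graphs with arbitrary edge weights we obtain running time $O^*((1/\epsilon)^{O(\tw)})$, and for unweighted undirected graphs we obtain $O^*((1/\epsilon)^{O(\cw)})$. Under the SETH both are optimal up to the constant in the exponent.
\item For arbitrary non-symmetric weights we obtain $O^*((\log w/\epsilon)^{O(w)})$, where $w$ is the treewidth or the weighted clique-width.
\end{itemize}
The algorithms are deterministic and allow costs on the centers. The main tool is a way of rounding distances along a tree decomposition that spends $O(\log(1/\epsilon))$ bits per bag vertex, and whose error depends on neither the width nor the height of the decomposition.
\end{abstract}

\section{Introduction}

An instance of \KC\ consists of a graph $G=(V,E)$ with edge lengths and two integers $k,r$. The task is to find a \emph{$(k,r)$-center}, that is, a set $K$ of at most $k$ vertices with $d(K,v)\le r$ for all $v\in V$. Minimizing $r$ gives the $k$-\textsc{Center} problem, and minimizing $k$ gives $r$-\textsc{Dominating Set}.

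The complexity of solving the problem exactly on graphs of small width is well understood. On unweighted graphs it takes time $O^*((2r+1)^{\tw})$ for treewidth $\tw$ \cite{BL16} and $O^*((3r+1)^{\cw})$ for clique-width $\cw$ \cite{KLP19}. Neither base can be lowered unless the Strong Exponential Time Hypothesis (SETH) fails, and for unbounded $r$ the problem is W[1]-hard for both parameters. To get around this, Katsikarelis, Lampis and Paschos \cite{KLP19} gave algorithms that return a $(k,(1+\epsilon)r)$-center whenever a $(k,r)$-center exists. They run in time $O^*((w/\epsilon)^{O(w)})$, where $w$ is either of the two widths. To our knowledge these are still the best bounds.

This leaves a gap. The exact algorithms are single-exponential in $w$ but depend on $r$. The approximation schemes do not depend on $r$, but take time $2^{\Theta(w\log w)}$ even for a fixed $\epsilon$. We show that both advantages can be had at once. For $0<\epsilon\le 1/2$ we prove the following:
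\begin{itemize}
\item \emph{On undirected edge-weighted graphs, in time $O^*((1/\epsilon)^{O(\tw)})$ one can find a $(k,(1+\epsilon)r)$-center or conclude that there is no $(k,r)$-center (Theorem~\ref{thm:tw}).}

For fixed $\epsilon$ this is polynomial up to treewidth $O(\log n)$, compared with $O(\log n/\log\log n)$ before. The same bound holds for \textsc{Scattered Set} (Corollary~\ref{cor:scattered}), improving the $O^*((\tw/\epsilon)^{O(\tw)})$ scheme of \cite{KLP22}.

\item \emph{On unweighted undirected graphs the same can be done in time $O^*((1/\epsilon)^{O(\cw)})$, given a clique-width expression (Theorem~\ref{thm:cw}).}

Up to the constant in the exponent, this contains both clique-width algorithms of \cite{KLP19} for such graphs, since $\epsilon=1/(r+1)$ gives an exact algorithm. For the same reason, the known SETH lower bounds show that the exponent $\Theta(w\log(1/\epsilon))$ is optimal for both parameters (Corollary~\ref{cor:lb}).

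\item \emph{For non-symmetric weights the same can be done in time $O^*((\log w/\epsilon)^{O(w)})$, where $w$ is the treewidth or the weighted clique-width (Theorem~\ref{thm:asym}).}

This is the full generality considered in \cite{KLP19}. Here we reduce the width in the base to its logarithm, but do not remove it.
\end{itemize}

\begin{table}[htbp]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Setting & Previous \cite{KLP19} & This paper & SETH bound\\ \hline
$\tw$, undirected, weighted & $(\tw/\epsilon)^{O(\tw)}$ & $(1/\epsilon)^{O(\tw)}$ & $(1/\epsilon)^{\Omega(\tw)}$\\ \hline
$\cw$, undirected, unweighted & $(\cw/\epsilon)^{O(\cw)}$ & $(1/\epsilon)^{O(\cw)}$ & $(1/\epsilon)^{\Omega(\cw)}$\\ \hline
$w\in\{\tw,\cw\}$, any weights & $(w/\epsilon)^{O(w)}$ & $(\log w/\epsilon)^{O(w)}$ & $(1/\epsilon)^{\Omega(w)}$\\ \hline
\end{tabular}
\caption{Time needed for radius $(1+\epsilon)r$, omitting polynomial factors. The last column follows from \cite{BL16,KLP19}.}
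\end{table}

\subparagraph{Related Work:} The schemes of \cite{KLP19,KLP22} use a technique of Lampis \cite{Lam14}: balance the decomposition to height $O(\log n)$, and round at every node with relative error about $\epsilon/\log n$. They serve as subroutines in approximation schemes for planar and minor-free metrics \cite{FKS19,FL21,FL22}, where they are also extended to vertex costs. Feldmann and Vu \cite{FV22} adapted the method to $k$-\textsc{Supplier} with outliers. Hartmann and Marx \cite{HM26} recently refined the exact treewidth bounds for subdivided graphs and for continuous variants.

We use several ideas from earlier work. Indyk and Wagner \cite{IW17} compress a metric by means of its single-linkage hierarchy, treating well-separated clusters of small diameter separately and storing the remaining points relative to nearby ones. Lemmas~\ref{lem:count} and~\ref{lem:size} adapt their charging argument and their encoding. Their setting is a single fixed point set, whereas ours is a tree of changing bags. The hubs that link the bags, and the proof that errors do not accumulate (Lemma~\ref{lem:error}), are the new part. Indexing a table by one summary of the inside and one of the outside, as in Lemma~\ref{lem:dp}, is familiar from boolean-width \cite{BTV11}. The passage from clique-width to treewidth is a variant of the one in \cite{KLP19}, which builds on \cite{GW00}. Shortcutting a balanced decomposition to $O(\log\log n)$ hops, as in Section~\ref{sec:asym}, is an idea of Filtser and Le \cite{FL22}. Their shortcuts multiply the width by $O(\log\log n)$, and we show how to keep this factor out of the exponent.

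\section{Definitions and Preliminaries}\label{sec:prel}

Graphs are directed and have non-negative integer arc lengths, written in binary. An undirected edge is a pair of opposite arcs of equal length. We write $d(x,y)$ for the distance from $x$ to $y$, and $d(X,y)=\min_{x\in X}d(x,y)$. The notation $O^*(\cdot)$ hides factors polynomial in the input size. We write $\lceil a\rceil_p$ and $\lfloor a\rfloor_p$ for $a$ rounded up and down to a multiple of $p$. Throughout, $r\ge1$ is an integer and $0<\epsilon\le1/2$.

We solve a slightly more general problem, whose input also contains \emph{sites} $S\subseteq V$ with non-negative costs and \emph{clients} $C\subseteq V$. A set $K\subseteq S$ is \emph{feasible} if $d(K,v)\le r$ for all $v\in C$. We may assume that $S$ itself is feasible. An \emph{$\epsilon$-solution} is a set $K\subseteq S$ that costs no more than any feasible set and has $d(K,v)\le(1+\epsilon)r$ for all $v\in C$. With $S=C=V$ and unit costs, an $\epsilon$-solution is either a $(k,(1+\epsilon)r)$-center or a proof that no $(k,r)$-center exists.

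We use the standard definitions of treewidth (of the underlying undirected graph) and clique-width, and of the SETH; see \cite{KLP19}. Tree decompositions are rooted, and every node has at most two children. The bag of node $t$ is $B_t$, and $\omega$ is the largest bag size. Every node is its own ancestor and descendant. Let $t(v)$ be the highest node whose bag contains $v$, and let $V_t=\{v:t(v)=t\}$.

If $t$ lies on the tree path from $s$ to $s'$, then every path of $G$ from $B_s$ to $B_{s'}$ meets $B_t$. Thus
\begin{equation}\label{eq:sep}
d(x,y)=\min_{b\in B_t}\big(d(x,b)+d(b,y)\big)\qquad\text{for }x\in B_s,\ y\in B_{s'}.
\end{equation}
Similarly, if $s_0,\dots,s_q$ is a tree path, then any path $P$ from $B_{s_0}$ to $B_{s_q}$ visits vertices of $B_{s_0},\dots,B_{s_q}$ in this order, repetitions allowed. We call such a sequence of $q+1$ vertices a \emph{trace} of $P$.

We will need two known results. A tree decomposition of width at most $2\tw+1$ can be computed in time $2^{O(\tw)}n$ \cite{Kor21}. A tree decomposition of width $w$ can be turned in polynomial time into a binary one of width at most $3w+2$ and height $O(\log n)$ \cite{BH98}.

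\subparagraph{Profiles:} Let $M=2r$. A \emph{profile} is a function $\Phi:V\to\{0,\dots,M\}$ with $\Phi(y)\le\Phi(x)+d(x,y)$ for all $x,y$. The pointwise minimum of profiles is a profile. For $X\subseteq V$, so is $\Delta_X=\min\{M,d(X,\cdot)\}$. In particular, $\Delta_\emptyset$ is the constant $M$.

A \emph{rounding scheme} gives every node $t$ two maps $R_t^\uparrow,R_t^\downarrow$ from profiles to profiles, computable in polynomial time. It has \emph{size} $N$ if each map takes at most $N$ different values. For $K\subseteq V$ we define, first bottom-up and then top-down,
\begin{equation}\label{eq:UW}
U_t=R_t^\uparrow\Big(\min\big\{\Delta_{K\cap V_t},\ \min_{t'\text{ child of }t}U_{t'}\big\}\Big),\qquad
W_t=R_t^\downarrow\big(\min\{U_t,W_{\mathrm{parent}(t)}\}\big).
\end{equation}
At the root, $\Delta_\emptyset$ replaces the profile of the missing parent. The scheme is \emph{accurate} if $|W_{t(v)}(v)-\Delta_K(v)|\le\epsilon r/2$ for all $K\subseteq V$ and $v\in V$.

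\begin{lemma}\label{lem:dp}
Given an accurate rounding scheme of size $N$, an $\epsilon$-solution can be found in time $O^*(2^\omega N^3)$.
\end{lemma}
\begin{proof}
Say that $K\subseteq S$ \emph{satisfies} a client $v$ if $W_{t(v)}(v)\le r+\epsilon r/2$. A feasible set satisfies all clients. If $K$ satisfies $v$, then $\Delta_K(v)\le(1+\epsilon)r<M$, so $d(K,v)\le(1+\epsilon)r$. It therefore suffices to find a cheapest set satisfying all clients.

Compute bottom-up the set $\mathcal U_t$ of all profiles $U_t$ that arise from some $K\subseteq S$. Then compute top-down the set $\mathcal W_t$ of all $R_t^\downarrow(\min\{U,W\})$ with $U\in\mathcal U_t$ and $W\in\mathcal W_{\mathrm{parent}(t)}$. For the root's missing parent use $\{\Delta_\emptyset\}$. All these sets have at most $N$ elements.

Let $V_t^*$ be the union of $V_s$ over the descendants $s$ of $t$. By \eqref{eq:UW}, all profiles in the subtree of $t$ are determined by $K\cap V_t^*$ and $W_{\mathrm{parent}(t)}$. For $U\in\mathcal U_t$ and $W\in\mathcal W_{\mathrm{parent}(t)}$, let $T_t[U,W]$ be the least cost of a subset of $S\cap V_t^*$ that gives $U_t=U$ and, when $W_{\mathrm{parent}(t)}=W$, satisfies all clients in $V_t^*$.

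To fill in $T_t$, try every $W$, every $Y\subseteq S\cap V_t$, and every choice of $U_{t'}\in\mathcal U_{t'}$ for the children $t'$. These determine $U_t$ and $W_t$. If the clients in $V_t$ are satisfied, then the cost of $Y$ plus $\sum_{t'}T_{t'}[U_{t'},W_t]$ is a candidate for $T_t[U_t,W]$, and each entry is the least of its candidates. There are at most $2^\omega N^3$ choices per node. The optimum is the least entry at the root, and the set is recovered by backtracking.
\end{proof}

\section{Treewidth: single-exponential approximation scheme}\label{sec:tw}

In this section we construct an accurate rounding scheme of size $(1/\epsilon)^{O(\omega)}$. Let us first describe the idea.

If we round at every node, the error made at a vertex should be small compared with the distance that a path travels before the next rounding. Short steps thus call for high precision. Where a bag is crowded, high precision is cheap: nearby vertices have nearly equal distances from $K$, so it is enough to store differences. Precision is expensive only for a tiny cluster that is far from the rest of its bag, which we call an island. On an island, however, we need not round at every node. We store the distance from $K$ to one fixed vertex, a hub, and measure exactly from there. The hub is kept, even after it has left the bag, until the paths using it have travelled far enough to pay for a new rounding, or can move to a much coarser hub.

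In view of Section~\ref{sec:cw}, we work with \emph{almost symmetric} graphs, meaning that $d(y,x)\le d(x,y)+8$ for all $x,y$. Undirected graphs are almost symmetric. We treat the components separately, so all distances are finite. Let $D(x,y)=\max\{d(x,y),d(y,x)\}$. This is a pseudometric with $d\le D\le d+8$, and every profile satisfies $|\Phi(x)-\Phi(y)|\le D(x,y)$. In this section ``within'', ``apart'' and ``diameter'' refer to $D$.

Let $L=\lceil100/\epsilon\rceil$. Let $J$ be the largest integer $j\ge1$ with $L^{j+2}\le r$, or $J=0$ if there is none. In both cases $r<L^{J+3}$.

\subparagraph{Islands:} Fix a node $t$ and $1\le j\le J$. Join two vertices of $B_t$ if they are within $4L^{j+2}$, and call the components of the resulting graph \emph{$j$-components}. A $j$-component of diameter at most $L^j$ is a \emph{$j$-island}. The \emph{level} $\ell_t(b)$ of $b\in B_t$ is the largest $j$ such that $b$ lies in a $j$-island, or $0$ if there is none.

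If $\ell_t(b)=j\ge1$, we call this $j$-island \emph{the island of $b$}. All its vertices have level $j$, since they lie in the same $j'$-component for every $j'\ge j$.

\begin{lemma}\label{lem:count}
For $j=1,\dots,J$, let $Z_j\subseteq B_t$ consist of vertices of level at most $j$ that are pairwise more than $L^j$ apart. Then $\sum_j|Z_j|\le11\omega$.
\end{lemma}
\begin{proof}
There are at most $\omega$ pairs $(z,j)$ with $z\in Z_j$ and $\ell_t(z)=j$. In every other pair with $z\in Z_j$, the $j$-component of $z$ is not a $j$-island.

Let $F$ be a minimum spanning tree of $(B_t,D)$. The $j$-components are the components formed by the edges of $F$ of length at most $4L^{j+2}$. Give such an edge $e$ the weight $c_j(e)=\min\{1,D(e)/L^j\}$, and set $c_j(e)=0$ for longer edges. A walk in $F$ inside a $j$-component has weight at least $1$ if its ends are more than $L^j$ apart.

Let $X$ be a $j$-component that is not a $j$-island, and let $c_j(X)$ be the total weight of its subtree. Then $c_j(X)\ge1$, because $X$ has diameter greater than $L^j$. If $X$ contains $q\ge2$ vertices of $Z_j$, a closed walk using each edge of the subtree twice splits into $q$ walks between distinct such vertices, so $2c_j(X)\ge q$. In all cases $|Z_j\cap X|\le2c_j(X)$.

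Now fix an edge $e$. At most three values of $j$ satisfy $L^j<D(e)\le4L^{j+2}$, and each contributes $1$ to $\sum_jc_j(e)$. The values with $L^j\ge D(e)$ contribute at most $1+1/L+1/L^2+\dots\le2$. So the other pairs number at most $2\sum_e\sum_jc_j(e)\le10\omega$.
\end{proof}

\subparagraph{Hubs:} A \emph{hub} $h$ has a level $j\in\{0,\dots,J\}$, a \emph{unit} $p(h)=L^j$, and a location in $V$. In distances and in arguments of profiles, $h$ stands for its location. A vertex $b\in B_t$ \emph{supports} a hub $h$ of level $j\ge1$ at node $t$ if one of the following holds:
\begin{itemize}
\item $\ell_t(b)<j$ and $D(h,b)\le L^{j+2}$;
\item $\ell_t(b)=j$ and the whole island of $b$ is within $L^{j+1}$ of $h$.
\end{itemize}
We define the set $H_t$ of hubs of $t$ top-down, in three steps.
\begin{enumerate}
\item \emph{Inherit} every hub of positive level of the parent that is supported at $t$ by some vertex of $B_t$.
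\item For each $j\ge1$ and each island $X$ of vertices of level $j$ that supports no inherited hub of level $j$, \emph{create} a hub of level $j$ at an arbitrary vertex of $X$.
\item \emph{Create} a hub of level $0$ at each vertex of level $0$.
\end{enumerate}
A hub created in step 2 is supported by all vertices of its island. Hence every hub in $H_t$ of level $j\ge1$ has a supporter, which has level at most $j$ and is within $L^{j+2}$ of the hub.

Every $b\in B_t$ has a \emph{home hub} in $H_t$, of level $j=\ell_t(b)$. If $j=0$, it is the hub created at $b$. Otherwise it is a hub of level $j$ that $b$ supports. In that case it is within $L^{j+1}$ of $b$, and within $L^j$ of $b$ if it was created at $t$.

\begin{lemma}\label{lem:hubs}
Distinct hubs in $H_t$ of the same level $j\ge1$ are more than $3L^{j+2}$ apart. Moreover, $|H_t|\le12\omega$.
\end{lemma}
\begin{proof}
For two inherited hubs the first claim holds by induction. Two hubs created at $t$ lie in different $j$-components, so they are more than $4L^{j+2}$ apart. Finally, let $h$ be created for an island $X$ and let $h'$ be inherited. A supporter $b$ of $h'$ is not in $X$, as otherwise $h$ would not have been created. Therefore $D(h,h')\ge D(h,b)-D(h',b)>3L^{j+2}$.

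Choose one supporter for each hub of level $j\ge 1$. The chosen vertices are pairwise more than $L^{j+2}$ apart, so Lemma~\ref{lem:count} bounds the number of hubs of positive level by $11\omega$. At most $\omega$ hubs have level $0$.
\end{proof}

\subparagraph{Rounding:} We use the same map in both directions, $R_t^\uparrow=R_t^\downarrow=R_t$, where
\[
(R_t\Phi)(y)=\min\Big\{M,\ \min_{h\in H_t}\big(\lceil\Phi(h)\rceil_{p(h)}+d(h,y)\big)\Big\}.
\]
The result is a profile, $R_t$ is monotone, and $R_t\Phi\ge\Phi$. Since $J\le\log_2r$, the hubs and the maps can be computed in polynomial time. The next two lemmas bound the size and the error of this scheme.

\begin{lemma}\label{lem:size}
Each map $R_t$ takes at most $(3L^3)^{23\omega}$ values.
\end{lemma}
\begin{proof}
It suffices to count the vectors $(\lceil\Phi(h)\rceil_{p(h)})_{h\in H_t}$. If $J=0$, there are at most $\omega$ hubs, each with $2r+1\le3L^3$ possible values.

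Suppose $J\ge1$. For each $j\ge 1$ fix an inclusion-maximal set $Z_j$ as in Lemma~\ref{lem:count}. Then every vertex of $B_t$ of level at most $j$ is within $L^j$ of $Z_j$. We reveal the numbers $\lceil\Phi(z)\rceil_{L^j}$ for $z\in Z_j$, in the order $j=J,\dots,1$, and then the values at the hubs. Each number is restricted by the earlier ones:
\begin{itemize}
\item For $z\in Z_J$ there are at most $2L^3+1$ options, as $M<2L^{J+3}$.
\item For $j<J$, a vertex $z\in Z_j$ is within $L^{j+1}$ of a vertex of $Z_{j+1}$, where $\Phi$ is already confined to an interval of length $L^{j+1}$. So $\Phi(z)$ lies in a known interval of length $3L^{j+1}$, leaving at most $3L+2$ options.
\item A hub of level $j\ge1$ is, via its supporter, within $L^{j+2}+L^j$ of $Z_j$. Its value lies in a known interval of length $2L^{j+2}+3L^j$, leaving at most $2L^2+5$ options.
\item A hub of level $0$ is within $L$ of $Z_1$, leaving at most $3L+1$ options.
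\end{itemize}
By Lemmas~\ref{lem:count} and~\ref{lem:hubs} we reveal at most $23\omega$ numbers, each with at most $3L^3$ options.
\end{proof}

\begin{lemma}\label{lem:error}
Let $s_0,\dots,s_q$ be a tree path that goes only up or only down, and let $x\in B_{s_0}$ and $y\in B_{s_q}$. For every profile $\Phi$, the profile $\Phi'=R_{s_q}\cdots R_{s_0}\Phi$ satisfies
\[
\Phi'(y)\le\Phi(x)+(1+16/L)\,d(x,y)+5r/L.
\]
\end{lemma}
\begin{proof}
Let $P$ be a shortest path from $x$ to $y$, and fix a trace of $P$. List the nodes from top to bottom as $t_0,\dots,t_q$, and let $v_i\in B_{t_i}$ be the corresponding vertices of the trace. They appear on $P$ in this order or in the reverse order.

Choose $h_i\in H_{t_i}$ as follows. Let $h_0$ be the home hub of $v_0$. For $i\ge1$, if $h_{i-1}$ has positive level and $v_i$ supports it at $t_i$, then it is inherited and we put $h_i=h_{i-1}$. Otherwise $h_i$ is the home hub of $v_i$ at $t_i$, which differs from $h_{i-1}$.

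Call a maximal run of equal hubs a \emph{stage}, and number the stages $0,\dots,m$ from the top. Let $g_a$ be the hub of stage $a$, let $j_a$ be its level, and let $y_a$ be the vertex $v_i$ at the top node of the stage. Then $g_a$ is the home hub of $y_a$ at that node. The stage is \emph{fresh} if $g_a$ was created there. Define
\[
\gamma_a=2D(g_a,y_a)+p(g_a)-1,
\]
and for $a<m$ let $\sigma_a$ be the length of the part of $P$ between $y_a$ and $y_{a+1}$. We have $\sum_a\sigma_a\le d(x,y)$ and $\sigma_a\ge D(y_a,y_{a+1})-8$.

We first show that
\begin{equation}\label{eq:walk}
\Phi'(y)\le\Phi(x)+d(x,y)+\sum_{a=0}^m\gamma_a.
\end{equation}
Apply the maps one by one, maintaining an integer upper bound on the current profile at the hub of the current stage. The first map applied in stage $a$ rounds this bound up to a multiple of $p(g_a)$, adding at most $p(g_a)-1$. The other maps of the stage preserve it, since they also have $g_a$ as a hub. To pass from $x$ to the first hub, from each hub to the next, and from the last hub to $y$, we add the distance between the two, which is valid for any profile. These distances sum to at most the length of $P$ plus a round trip from each $y_a$ to $g_a$. This proves \eqref{eq:walk}.

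To bound the sum in \eqref{eq:walk}, give a stage $a$ of level $j=j_a$ the potential
\[
\pi_a=\begin{cases}
0&\text{if }j=0,\\
4L^{j+1}&\text{if }j\ge1\text{ and the stage is not fresh},\\
4L^{j+1}+3L^j&\text{if }j\ge1\text{ and the stage is fresh}.
\end{cases}
\]
If $j=0$ then $\gamma_a=0$. Otherwise $\gamma_a\le3L^{j+1}$, and $\gamma_a\le3L^j$ if the stage is fresh. In particular $\gamma_a\le\pi_a\le5L^{j+1}$. We claim that for $a<m$,
\begin{equation}\label{eq:pot}
\pi_a+\gamma_{a+1}\le\pi_{a+1}+16\sigma_a/L.
\end{equation}
Write $j=j_a$ and $j'=j_{a+1}$. If $j=j'=0$, the left side is zero. Three cases remain.
\begin{enumerate}
\item[(i)] $j'>j$. The left side is at most $5L^{j+1}+3L^{j'+1}\le4L^{j'+1}\le\pi_{a+1}$.

\item[(ii)] $j\ge1$, $j'\le j$, and $D(g_a,y_{a+1})>L^{j+2}$. Then $\sigma_a\ge L^{j+2}-L^{j+1}-8\ge L^{j+2}/2$. The left side is at most $8L^{j+1}\le16\sigma_a/L$.

\item[(iii)] $j\ge1$, $j'\le j$, and $D(g_a,y_{a+1})\le L^{j+2}$. At the top node of stage $a+1$, the vertex $y_{a+1}$ has level $j'$ and does not support $g_a$. Hence $j'=j$, and some vertex of its island is more than $L^{j+1}$ from $g_a$. This gives $D(g_a,y_{a+1})>L^{j+1}-L^j$.

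The hubs $g_a$ and $g_{a+1}$ are distinct, have the same level, and are within $L^{j+2}+L^{j+1}$ of each other. By Lemma~\ref{lem:hubs} they cannot both be hubs of the parent node. As $g_a$ is one, stage $a+1$ is fresh. So $\gamma_{a+1}\le3L^j$ and $\pi_{a+1}=4L^{j+1}+3L^j$.

If stage $a$ is not fresh, \eqref{eq:pot} follows. If it is fresh, then $\pi_a=\pi_{a+1}$ and $D(g_a,y_a)\le L^j$. Thus $\sigma_a\ge L^{j+1}-2L^j-8\ge L^{j+1}/2$, and $\gamma_{a+1}\le6\sigma_a/L$.
\end{enumerate}
Summing \eqref{eq:pot} and using $\gamma_0\le\pi_0$ gives $\sum_a\gamma_a\le\pi_m+16d(x,y)/L$. Finally, either $\pi_m=0$, or $J\ge1$ and $\pi_m\le5L^{J+1}\le5r/L$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:tw}
On almost symmetric graphs, an $\epsilon$-solution can be found in time $O^*((1/\epsilon)^{O(\tw)})$. In particular, given an undirected edge-weighted graph and $k,r,\epsilon$, in this time one can find a $(k,(1+\epsilon)r)$-center or correctly conclude that no $(k,r)$-center exists.
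\end{theorem}
\begin{proof}
Compute a decomposition with $\omega=O(\tw)$ using \cite{Kor21}. By Lemmas~\ref{lem:dp} and~\ref{lem:size}, it remains to show that the scheme is accurate.

Since $R_t\Phi\ge\Phi$, all profiles in \eqref{eq:UW} are at least $\Delta_K$. This settles the lower bound, and also the case $\Delta_K(v)=M$. Otherwise take $c\in K$ with $d(c,v)=\Delta_K(v)<2r$. Let $t$ be the lowest common ancestor of $t(c)$ and $t(v)$, and let $b\in B_t$ lie on a shortest path from $c$ to $v$.

By monotonicity, $U_t$ is at most the result of applying to $\Delta_{\{c\}}$ the maps on the way from $t(c)$ up to $t$. Likewise, $W_{t(v)}$ is at most the result of applying to $U_t$ the maps from $t$ down to $t(v)$. Two applications of Lemma~\ref{lem:error} give
\[
W_{t(v)}(v)\le(1+16/L)\big(d(c,b)+d(b,v)\big)+10r/L\le\Delta_K(v)+42r/L,
\]
and $42r/L\le\epsilon r/2$.
\end{proof}

Trying every distance of the graph as $r$ turns this into a $(1+\epsilon)$-approximation for $k$-\textsc{Center} with the same running time. The maps $R_t$ also solve the corresponding packing problem. Call a vertex set \emph{$\rho$-scattered} if its pairwise distances are at least $\rho$.

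\begin{corollary}\label{cor:scattered}
In an undirected graph with edge lengths and vertex weights, one can find in time $O^*((1/\epsilon)^{O(\tw)})$ a $(1-\epsilon)r$-scattered set that weighs at least as much as every $r$-scattered set.
\end{corollary}
\begin{proof}
For a set $K$, the \emph{inputs} of node $t$ are the profiles $\Delta_{\{c\}}$ for $c\in K\cap V_t$ and the profiles $U_{t'}$ of the children. Accept $K$ if $\Phi(b)+\Psi(b)\ge r$ for every node $t$, every two inputs $\Phi,\Psi$ of $t$ and every $b\in B_t$. A heaviest accepted set is found as in Lemma~\ref{lem:dp}, with tables indexed by $U_t$ alone.

Each input is at least $\Delta_X$, where $X$ is the part of $K$ from which it is computed. These parts are disjoint, so every $r$-scattered set is accepted.

Conversely, let $K$ be accepted and let $c,c'\in K$ be distinct with $d(c,c')<r$. They contribute to two different inputs $\Phi,\Psi$ of the lowest common ancestor $t$ of $t(c)$ and $t(c')$. Take $b\in B_t$ on a shortest path between them. We have $\Phi(b)\le(1+16/L)d(c,b)+5r/L$. This is clear if $\Phi=\Delta_{\{c\}}$. If $\Phi=U_{t'}$, apply Lemma~\ref{lem:error} to a vertex of $B_{t'}$ on a shortest path from $c$ to $b$, and use that $\Phi$ is a profile. The same holds for $\Psi$ and $c'$. Hence $r\le d(c,c')+26r/L$, so $d(c,c')\ge(1-\epsilon)r$.
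\end{proof}

\section{Clique-width: single-exponential approximation scheme}\label{sec:cw}

We reduce clique-width to treewidth by routing each join through auxiliary vertices. As in \cite{KLP19}, the new arcs must be directed, since an undirected representative of a label class would shorten the distances inside the class. The additional observation is that the resulting graph is almost symmetric.

Following \cite{KLP19}, a \emph{weighted} expression has joins $\eta(a,b,\lambda)$, which add arcs of length $\lambda$ from all vertices with label $a$ to all vertices with label $b$. An ordinary join adds arcs of length $1$ in both directions.

\begin{lemma}\label{lem:cw}
Given an ordinary or weighted expression with $\cw$ labels for $G=(V,E)$, one can construct in polynomial time a graph $G'$ on a superset of $V$, with the same distances between vertices of $V$, and a tree decomposition of $G'$ of width at most $6\cw$. If the expression is ordinary, then $G'$ is almost symmetric.
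\end{lemma}
\begin{proof}
A \emph{class} of a node of the expression is a non-empty set consisting of all vertices with a given label at that node. Classes of different nodes count as different. Each class of a non-root node is contained in a unique class of the parent, its \emph{successor}. We ignore joins that add no arcs because one side is empty. A class is \emph{live} if it, or one of its iterated successors, is a side of a join.

The graph $G'$ has the vertices of $V$ and two vertices $z^+,z^-$ for every live class $z$. Its arcs are:
\begin{itemize}
\item $v\to z^+$ and $z^-\to v$, of length $0$, for each live class $z=\{v\}$ of a leaf;
\item $z^+\to\bar z^+$ and $\bar z^-\to z^-$, of length $0$, whenever $z$ has a live successor $\bar z$;
\item $z_1^+\to z_2^-$, of length $\lambda$, whenever a join node adds arcs of length $\lambda$ from its class $z_1$ to its class $z_2$.
\end{itemize}
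A path between vertices $u,v\in V$ with no inner vertex in $V$ climbs through $+$ vertices, uses one arc of the third kind, and descends through $-$ vertices. Such a path of length $\lambda$ exists exactly when some join adds an arc of length $\lambda$ from $u$ to $v$. So distances in $V$ are preserved.

The decomposition uses the tree of the expression. The bag of a node contains $z^+$ and $z^-$ for the live classes of the node and of its children. The bag of a leaf also contains the vertex introduced there. Every arc lies in a bag, and every vertex occurs in one bag or in two adjacent bags. Bags have at most $6\cw+1$ vertices.

Suppose the expression is ordinary. Let $z$ be live, let $v\in z$, and let $u$ be a vertex on the other side of a join witnessing that $z$ is live. Then $G'$ has a closed walk of length $2$ through $v,z^+,u,z^-$. So every vertex $x$ of $G'$ is at distance at most $2$, in both directions, from some $v_x\in V$. As distances in $V$ are symmetric,
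\[
d(y,x)\le d(v_y,v_x)+4=d(v_x,v_y)+4\le d(x,y)+8.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:cw}
Given an unweighted undirected graph, an expression for it with $\cw$ labels, and $k,r,\epsilon$, in time $O^*((1/\epsilon)^{O(\cw)})$ one can find a $(k,(1+\epsilon)r)$-center or correctly conclude that no $(k,r)$-center exists.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:tw} to the graph $G'$ of Lemma~\ref{lem:cw}, with $S=C=V$ and unit costs.
\end{proof}

The optimality of Theorems~\ref{thm:tw} and~\ref{thm:cw} is a direct consequence of known lower bounds.

\begin{corollary}\label{cor:lb}
Assume the SETH, let $1/\epsilon\ge2$ be a fixed integer, and let $\delta>0$. No algorithm gives the guarantee of Theorems~\ref{thm:tw} and~\ref{thm:cw} in time $O^*((2/\epsilon-1-\delta)^{\tw})$ or $O^*((3/\epsilon-2-\delta)^{\cw})$, even on unweighted undirected graphs.
\end{corollary}
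\begin{proof}
For $r=1/\epsilon-1$ we have $(1+\epsilon)r<r+1$, so such an algorithm solves \KC\ exactly. For every fixed $r\ge1$, the SETH rules out exact algorithms running in time $O^*((2r+1-\delta)^{\tw})$ \cite{BL16} or $O^*((3r+1-\delta)^{\cw})$ \cite{KLP19}.
\end{proof}

\section{Treewidth and clique-width revisited: non-symmetric weights}\label{sec:asym}

Without symmetry, a short arc no longer forces the values at its two ends to be close, and the argument of Section~\ref{sec:tw} fails. Instead we balance the decomposition and use as hubs the bags of $O(\log\log n)$ ancestors, chosen so that a path needs only $O(\log\log n)$ roundings. Storing a value for every hub would put $\log\log n$ in the exponent. We avoid this by keeping just one hub per vertex of the current bag.

\subparagraph{Construction:} Balance the decomposition using \cite{BH98}, and let the root have depth $1$. Let $2^{\nu(t)}$ be the largest power of two dividing the depth of $t$. Then $0\le\nu(t)\le\kappa-1$ for some integer $\kappa=O(\log\log n)$. An ancestor $s$ of $t$ is \emph{visible} from $t$ if $\mathrm{depth}(t)<\mathrm{depth}(s)+2^{\nu(s)}$. We use two properties.
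\begin{itemize}
\item At most one node with a given value of $\nu$ is visible from $t$, because depths with that value differ by at least $2^{\nu+1}$.
\item If $s$ is visible from $t$ but not from its child $t'$, then $\mathrm{depth}(t')=\mathrm{depth}(s)+2^{\nu(s)}$, and hence $\nu(t')>\nu(s)$.
\end{itemize}
Let $H_t$ now be the union of the bags of the nodes visible from $t$, so $|H_t|\le\kappa\omega$. Put $\zeta=\lfloor\epsilon r/(2\kappa)\rfloor$ and $p=\zeta+1$. Let $A$ be the set of multiples of $p$ in $[0,M]$, so $|A|\le4\kappa/\epsilon+1$.

Given a profile $\Phi$, a pair $(h,a)\in H_t\times A$ is \emph{upper} if $\Phi(b)\le a+d(h,b)$ for all $b\in B_t$. It is \emph{lower} if $\Phi(b)\ge a-d(b,h)$ for all $b\in B_t$. For $b\in B_t$ let
\begin{align*}
f^\downarrow(b)&=\min\big(\{M\}\cup\{a+d(h,b):(h,a)\text{ is upper}\}\big),\\
f^\uparrow(b)&=\max\big(\{0\}\cup\{a-d(b,h):(h,a)\text{ is lower}\}\big).
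\end{align*}
Thus $f^\uparrow\le\Phi\le f^\downarrow$ on $B_t$. For $*\in\{\uparrow,\downarrow\}$ define
\[
(R_t^*\Phi)(y)=\min\Big\{M,\ \min_{b\in B_t}\big(f^*(b)+d(b,y)\big)\Big\}.
\]
We have $R_t^\downarrow\Phi\ge\Phi$ everywhere, and $R_t^\uparrow\Phi\le f^\uparrow\le\Phi$ on $B_t$.

\begin{lemma}\label{lem:asym}
This rounding scheme has size $(2\kappa/\epsilon)^{O(\omega)}$ and is accurate.
\end{lemma}
\begin{proof}
\emph{Size.} For each $b\in B_t$ select a pair attaining $f^*(b)$, if there is one. Restricting the definition of $f^*$ to the selected pairs does not change it. So $f^*$ is determined by a set of at most $\omega$ out of at most $\kappa\omega|A|$ pairs, and there are at most $(e\kappa|A|)^\omega$ such sets.

\emph{Lower bound.} Fix $K$. For a node $s$ and $h\in B_s$ let
\[
a(h,s)=\big\lfloor\Delta_K(h)-(\kappa-1-\nu(s))\zeta\big\rfloor_p\ \ge\ \Delta_K(h)-(\kappa-\nu(s))\zeta.
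\]
We prove bottom-up that for every node $t$:
\begin{enumerate}
\item[(a)] $U_t(h)\ge a(h,s)$ whenever $s$ is visible from $t$ and $h\in B_s$;
\item[(b)] $U_t(y)\ge\Delta_K(y)-(\kappa-\nu(t))\zeta$ for all $y\in V$.
\end{enumerate}
Let $\Phi$ be the argument of $R_t^\uparrow$ in \eqref{eq:UW}. For (a), we may assume that $a=a(h,s)\ge0$, so $a\in A$. We have $\Delta_{K\cap V_t}(h)\ge\Delta_K(h)\ge a$. For a child $t'$ from which $s$ is visible, $U_{t'}(h)\ge a$ by (a). For any other child $\nu(t')>\nu(s)$, and $U_{t'}(h)\ge a$ by (b). Hence $\Phi(h)\ge a$. As $\Phi$ is a profile, $(h,a)$ is a lower pair. So $f^\uparrow(b)+d(b,h)\ge a$ for all $b\in B_t$, which proves (a).

Taking $s=t$ in (a) gives $f^\uparrow(b)\ge U_t(b)\ge\Delta_K(b)-(\kappa-\nu(t))\zeta$ on $B_t$. Since $\Delta_K$ is a profile, (b) follows. The maps $R_t^\downarrow$ never decrease a profile, so $W_t\ge\Delta_K-\kappa\zeta$ for all $t$.

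\emph{Upper bound.} We may assume that $\Delta_K(v)=d(c,v)<M$ for some $c\in K$. For every ancestor $t$ of $t(c)$ and $b\in B_t$ we have $U_t(b)\le d(c,b)$. This follows by induction from \eqref{eq:sep}, because $R_t^\uparrow$ does not increase values on $B_t$.

Let $t_0,\dots,t_q=t(v)$ be the path down from the lowest common ancestor of $t(c)$ and $t(v)$. Choose $v_i\in B_{t_i}$ appearing in this order on a shortest path from $c$ to $v$. Let $\Psi_i$ be the argument of $R_{t_i}^\downarrow$ in \eqref{eq:UW}, so that $\Psi_0(v_0)\le d(c,v_0)$.

Suppose $\Psi_i(v_i)\le\alpha$ for an integer $\alpha$, and let $a=\lceil\alpha\rceil_p\le\alpha+\zeta$. We claim that, as long as $t_i$ is visible from $t_{i'}$,
\[
W_{t_{i'}}(y)\le a+d(v_i,y)\qquad\text{for all $y$ in the bag of a descendant of }t_{i'}.
\]
This is trivial if $a>M$. Otherwise we use induction on $i'\ge i$. The pair $(v_i,a)$ is upper for $\Psi_{i'}$. For $i'=i$ this holds because $\Psi_i$ is a profile, and for $i'>i$ because $\Psi_{i'}\le W_{t_{i'-1}}$. Thus $f^\downarrow(b)\le a+d(v_i,b)$ on $B_{t_{i'}}$, and \eqref{eq:sep} gives the claim.

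Apply the claim with $i=0$. At the first node $t_{i'}$ from which $t_i$ is not visible we have $\Psi_{i'}(v_{i'})\le a+d(v_i,v_{i'})$, and we apply the claim again from there. The value of $\nu$ increases with each restart, so there are at most $\kappa$ applications, each losing at most $\zeta$. Hence $W_{t(v)}(v)\le d(c,v)+\kappa\zeta$. Since $\kappa\zeta\le\epsilon r/2$, the scheme is accurate.
\end{proof}

\begin{theorem}\label{thm:asym}
Let $G$ have arbitrary non-negative integer arc lengths. Let $w\ge2$ bound its treewidth, or the number of labels of a given weighted expression. An $\epsilon$-solution can be found in time $O^*((\log_2w/\epsilon)^{O(w)})$.
\end{theorem}
\begin{proof}
By \cite{Kor21} or Lemma~\ref{lem:cw}, followed by balancing, we may assume that $\omega=O(w)$. Lemmas~\ref{lem:dp} and~\ref{lem:asym} give running time $O^*((2\kappa/\epsilon)^{O(w)})$ with $\kappa=O(\log\log n)$. If $w\le\sqrt{\log n}$, then $\kappa^{O(w)}$ is polynomial in $n$. Otherwise $\kappa=O(\log w)$.
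\end{proof}

\section{Conclusion}

We have shown that approximating the radius of \KC\ is single-exponential in the width, regardless of $r$. The running times are:
\begin{itemize}
\item $O^*((1/\epsilon)^{O(\tw)})$ on undirected weighted graphs and $O^*((1/\epsilon)^{O(\cw)})$ on undirected unweighted graphs, matching the SETH lower bounds up to the constant in the exponent;
\item $O^*((\log w/\epsilon)^{O(w)})$ for arbitrary weights and either parameter.
\end{itemize}
Two questions remain open. The constant in our exponent is large and we did not optimize it, while Corollary~\ref{cor:lb} leaves room for time $O^*((C/\epsilon)^w)$ with an absolute constant $C$. Is this achievable? We also do not know whether the factor $\log w$ can be removed for non-symmetric weights, or for weighted clique-width.

\begin{thebibliography}{99}
\bibitem{BH98} H. L. Bodlaender and T. Hagerup. Parallel algorithms with optimal speedup for bounded treewidth. \emph{SIAM J. Comput.} 27, 1998.
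\bibitem{BL16} G. Borradaile and H. Le. Optimal dynamic program for $r$-domination problems over tree decompositions. \emph{IPEC} 2016. arXiv:1502.00716.
\bibitem{BTV11} B.-M. Bui-Xuan, J. A. Telle and M. Vatshelle. Boolean-width of graphs. \emph{Theor. Comput. Sci.} 412, 2011.
\bibitem{FV22} A. E. Feldmann and T. A. Vu. Generalized $k$-center: distinguishing doubling and highway dimension. \emph{WG} 2022. arXiv:2209.00675.
\bibitem{FL21} A. Filtser and H. Le. Clan embeddings into trees, and low treewidth graphs. \emph{STOC} 2021. arXiv:2101.01146.
\bibitem{FL22} A. Filtser and H. Le. Low treewidth embeddings of planar and minor-free metrics. \emph{FOCS} 2022. arXiv:2203.15627.
\bibitem{FKS19} E. Fox-Epstein, P. N. Klein and A. Schild. Embedding planar graphs into low-treewidth graphs with applications to efficient approximation schemes for metric problems. \emph{SODA} 2019.
\bibitem{GW00} F. Gurski and E. Wanke. The tree-width of clique-width bounded graphs without $K_{n,n}$. \emph{WG} 2000.
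\bibitem{HM26} T. A. Hartmann and D. Marx. Independence and domination on bounded-treewidth graphs: integer, rational, and irrational distances. arXiv:2606.04572.
\bibitem{IW17} P. Indyk and T. Wagner. Near-optimal (Euclidean) metric compression. \emph{SODA} 2017. arXiv:1609.06295.
\bibitem{KLP19} I. Katsikarelis, M. Lampis and V. Th. Paschos. Structural parameters, tight bounds, and approximation for $(k,r)$-center. \emph{Discrete Appl. Math.} 264, 2019. arXiv:1704.08868.
\bibitem{KLP22} I. Katsikarelis, M. Lampis and V. Th. Paschos. Structurally parameterized $d$-scattered set. \emph{Discrete Appl. Math.} 308, 2022. arXiv:1709.02180.
\bibitem{Kor21} T. Korhonen. A single-exponential time 2-approximation algorithm for treewidth. \emph{FOCS} 2021.
\bibitem{Lam14} M. Lampis. Parameterized approximation schemes using graph widths. \emph{ICALP} 2014. arXiv:1311.2466.
\end{thebibliography}

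\end{document}
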